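\documentclass[twoside,10pt]{article}
\usepackage[hmargin=0.9in,height=9.3in]{geometry}
\usepackage{amssymb,amsthm,amsfonts,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1)}}

\begin{document}

\title{\bf A Short Proof of Existence and Uniqueness for\\
Quadratic Reflected BSDEs with Unbounded Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Bayraktar and Yao for reflected
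backward stochastic differential equations (RBSDEs) with a continuous generator of
quadratic growth in $z$, an unbounded obstacle and an unbounded terminal condition.
The only result on backward equations that we assume is the classical one for
Lipschitz RBSDEs. The solution is the limit of a single decreasing sequence, and the
data are never truncated. An elementary inequality between three terms of this
sequence shows that the martingale parts are Cauchy, so no weak compactness is needed.
We also give a short proof of the comparison and uniqueness theorems for generators
that are convex or concave in $z$.
\end{abstract}

\medskip
{\bf Keywords:} Quadratic reflected backward stochastic differential equations,
unbounded obstacle, monotone stability, sup-convolution, $\theta$-difference method.

\tableofcontents

\section{Introduction}

Given a terminal condition $\xi$, a generator $f$ and an obstacle $L$, we look for a
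triplet $(Y,Z,K)$, with $K$ increasing, such that
\begin{equation}\label{RBSDE}
L_t\le Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\qquad t\in[0,T],
\end{equation}
and such that the flat-off condition holds:
\begin{equation}\label{flat}
\int_0^T(Y_t-L_t)\,dK_t=0 .
\end{equation}
The generator is merely continuous in $(y,z)$ and may grow quadratically in $z$.
Neither $\xi$ nor $L$ is assumed to be bounded.

El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ} solved this problem for
Lipschitz generators and square-integrable data. The later work relevant here falls
into four groups.

\step{1} Lepeltier and San Mart\'in \cite{LSM} treated continuous generators of linear
growth by monotone Lipschitz approximation, and Matoussi \cite{Mat} added the obstacle.
Kobylanski \cite{Kob} reached quadratic growth, for bounded data, through an exponential
change of variable and a monotone stability theorem. The reflected version is in
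\cite{KLQT}. Briand and Hu \cite{BH06} handled unbounded terminal conditions by
localization, and Lepeltier and Xu \cite{LX} did so in the presence of a bounded obstacle.

\step{2} Bayraktar and Yao \cite{BY} allowed the obstacle to be unbounded. Their
existence proof starts from the bounded quadratic theory of \cite{KLQT} and truncates
the data at two levels. It uses a comparison of maximal solutions, an a priori bound
obtained from a reflected ordinary differential equation, and two applications of a
monotone stability theorem whose proof follows the weak convergence argument of \cite{Kob}.

\step{3} The work closest to ours is that of Essaky and Hassani. In \cite{EH13} they
solve equations with two barriers, without integrability assumptions, by an exponential
change of variable, sup-convolutions and a stationary sequence of stopping times. Their
approximation has two indices and requires two passages to the limit. In \cite{EH11}
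they deduce very general one-barrier results by taking a supersolution as the upper
barrier; see also the domination method of Bahlali \cite{Bah}. These deductions are
short, but the work is done by the two-barrier theorem.

\step{4} The fixed point and approximation methods of Tevzadze \cite{Tev}, Briand and
Elie \cite{BE} and, for reflected equations, Lionnet \cite{Lio} require a locally
Lipschitz generator and a bounded terminal condition. For equations without reflection,
Barrieu and El Karoui \cite{BEK} derive existence from a general stability theory of
quadratic semimartingales.

\smallskip
In this paper we prove the existence theorem of \cite{BY}, with all of its estimates,
directly from the Lipschitz theory; see Theorem \ref{thm:exist}. An exponential change
of variable makes the generator bounded above by a constant. Its sup-convolutions then
give one decreasing sequence of Lipschitz RBSDEs, all with the same terminal condition
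and the same obstacle. This outline is borrowed from \cite{Kob,LSM,EH13}.

The main simplification is in the passage to the limit (Theorem \ref{thm:mono}). Let
$I_{n,m}$ be a suitably weighted squared distance between the $n$-th and $m$-th
martingale integrands. One application of It\^o's formula gives
\[
I_{n,m}\le\tfrac12 I_{k,m}+\varepsilon_{k,n}\quad\text{for }k\le n\le m,
\qquad\text{where }\lim_{n\to\infty}\varepsilon_{k,n}=0\text{ for each }k,
\]
and the Cauchy property follows in two lines. The exponential test function is
Kobylanski's, but we have not seen this three-index argument in the literature. The
continuity of the limit and the flat-off condition are then obtained path by path.

Section \ref{sec:comp} proves the comparison theorems of \cite{BY}, and hence
uniqueness, by running the $\theta$-difference method of Briand and Hu \cite{BH08} only
up to the first time the two solutions are in the right order. The applications in
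\cite{BY} to stability, optimal stopping and PDEs, and its duality-based uniqueness
result, are not revisited. Statement numbers in \cite{BY} refer to the arXiv preprint.

\subsection{Notation and Preliminaries}

Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space
$(\Omega,\cF,P)$, and let $\{\cF_t\}$ be its augmented filtration. For a continuous
process $X$ we write $X_*=\sup_{t\le T}|X_t|$ and $X^\pm_*=\sup_{t\le T}X_t^\pm$.
We use the convention $\inf\emptyset=\infty$ and the following spaces.

\smallskip
$\bullet$ $\mathbb{L}^e$: the $\cF_T$-measurable $\xi$ with $E[e^{p|\xi|}]<\infty$ for all $p>1$.

$\bullet$ $\mathbb{E}^{\lambda,\lambda'}$: the continuous adapted $X$ with
$E[e^{\lambda X^-_*}+e^{\lambda'X^+_*}]<\infty$.

$\bullet$ $\mathbb{H}^{2,2p}$: the $\R^d$-valued predictable $Z$ with
$E[(\int_0^T|Z_s|^2ds)^p]<\infty$. We set $\mathbb{H}^2=\mathbb{H}^{2,2}$.

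$\bullet$ $\mathbb{K}^p$: the continuous adapted increasing $K$ with $K_0=0$ and $E[K_T^p]<\infty$.

$\bullet$ $\mathbb{S}^p=\mathbb{E}^{p,p}\times\mathbb{H}^{2,2p}\times\mathbb{K}^p$.

\subsection{Reflected BSDEs}

A {\it parameter set} $(\xi,f,L)$ is made of an $\cF_T$-measurable random variable $\xi$,
a continuous adapted process $L$ with $L_T\le\xi$, and a function
$f:[0,T]\times\Omega\times\R\times\R^d\to\R$ that is measurable for the product of the
progressive and Borel $\sigma$-fields.

\begin{deff}
A solution of RBSDE$(\xi,f,L)$ is a triplet $(Y,Z,K)$ satisfying \eqref{RBSDE} and
\eqref{flat} a.s., where $Y$ is continuous and adapted, $Z$ is progressively measurable
with $\int_0^T|Z_s|^2ds<\infty$ a.s., and $K$ is continuous, adapted and increasing
with $K_0=0$.
\end{deff}

Hypotheses on generators are required for $dt\otimes dP$-almost every $(t,\omega)$.
After a change on a null set, we may suppose that they hold for every $(t,\omega)$.
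The growth condition is as follows.

\medskip\noindent{\bf (H1)} There are constants $\alpha,\beta\ge0$ and $\gamma>0$ such that
$|f(t,y,z)|\le\alpha+\beta|y|+\frac\gamma2|z|^2$ for all $(y,z)$.

\medskip
A constant written $c_0$ depends only on $\alpha,\beta,\gamma,T$. Further dependencies
are shown by subscripts or stated in words. Besides standard stochastic calculus, we
use only the following result, which is contained in Theorems 5.2 and 4.1 of \cite{EKPPQ}.

\begin{thm}\label{thm:lip}
Let $(\eta,F,S)$ be a parameter set with $E[\eta^2+(S^+_*)^2]<\infty$. Suppose that
$F(t,\omega,\cdot,\cdot)$ is Lipschitz uniformly in $(t,\omega)$ and that $F(\cdot,\cdot,0,0)$
is bounded. Then RBSDE$(\eta,F,S)$ has a unique solution $(U,V,R)$ with
$E[U_*^2]<\infty$, $V\in\mathbb{H}^2$ and $R\in\mathbb{K}^2$. If $F'\le F$ is another
such generator, the corresponding solution satisfies $U'\le U$.
\end{thm}

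We also recall a pathwise formula, which is Skorokhod's lemma as used in
\cite[Section 2]{EKPPQ}. Let $(U,V,R)$ be any solution of an RBSDE$(\eta,F,S)$, and put
\[
X_t=\int_0^tF(s,U_s,V_s)\,ds-\int_0^tV_s\,dB_s,\qquad
\overline S_t=S_t\one_{\{t<T\}}+\eta\one_{\{t=T\}} .
\]
Then, with $\sigma_t=\inf\{s\ge t:U_s=S_s\}\wedge T$,
\begin{equation}\label{skor}
U_t=\max_{s\in[t,T]}\big(\overline S_s+X_s-X_t\big)=\overline S_{\sigma_t}+X_{\sigma_t}-X_t,
\qquad t\in[0,T].
\end{equation}
Indeed, $U_t=U_s+X_s-X_t+R_s-R_t\ge\overline S_s+X_s-X_t$ for $s\ge t$. Equality holds at
$s=\sigma_t$, because $R$ is constant on $[t,\sigma_t]$ by the flat-off condition.

\section{An A Priori Estimate}

The estimate below turns moments of $Y$ into moments of $Z$ and $K$. It plays no part
in the construction of the solution. It is Proposition 2.2 of \cite{BY}; we keep the
test function used there and estimate $Z$ and $K$ together.

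\begin{prop}\label{prop:ZK}
Let $(Y,Z,K)$ solve RBSDE$(\xi,f,L)$, where $f$ satisfies {\rm(H1)}. If
$Y\in\mathbb{E}^{\lambda\gamma,\lambda'\gamma}$ for some $\lambda,\lambda'>0$, then for
$0<p<\frac{\lambda\lambda'}{\lambda+\lambda'}$,
\[
E\bigg[\Big(\int_0^T|Z_s|^2ds\Big)^p+K_T^p\bigg]
\le c_{\lambda,\lambda',p}\,E\Big[e^{\lambda\gamma Y^-_*}+e^{\lambda'\gamma Y^+_*}\Big].
\]
\end{prop}

\pf Write $c$ for $c_{\lambda,\lambda',p}$. Define $\rho>1$ by
$\rho(\frac1\lambda+\frac1{\lambda'})=\frac1p$, and set $\theta=\frac{1+\rho}2$,
$W=e^{-\theta\gamma Y}$ and $G=e^{\rho\gamma Y^-_*}$. Since $1<\theta<\rho$, we have
$W(1+|Y|)\le cG$. It\^o's formula for $W$ and (H1) give
\[
A_t:=\int_0^tW_s\Big(\tfrac{(\theta-1)\gamma}2|Z_s|^2ds+dK_s\Big)
\le\frac{W_t}{\theta\gamma}+\int_0^tW_s(\alpha+\beta|Y_s|)\,ds+N_t\le cG+N_t ,
\]
where $N_t=\int_0^tW_sZ_s\,dB_s$ satisfies $\langle N\rangle_t\le cGA_t$. Let
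$q=\lambda/\rho$ and $\tau=\inf\{t:A_t\ge j\}\wedge T$. By the Burkholder--Davis--Gundy
inequality,
\[
E[A_\tau^q]\le cE[G^q]+cE\big[(GA_\tau)^{q/2}\big]\le cE[G^q]+\tfrac12E[A^q_\tau].
\]
As $A_\tau\le j$, we can absorb the last term and let $j\to\infty$. This yields
$E[A_T^q]\le cE[e^{\lambda\gamma Y^-_*}]$. Finally,
$\int_0^T|Z_s|^2ds+K_T\le c\,e^{\rho\gamma Y^+_*}A_T$, and Young's inequality gives
$(e^{\rho\gamma Y^+_*}A_T)^p\le e^{\lambda'\gamma Y^+_*}+A_T^q$ because
$\frac{\rho}{\lambda'}+\frac1q=\frac1p$. \eop

\section{A Monotone Stability Result}

\begin{thm}\label{thm:mono}
Let $(\eta,F,S)$ and $(\eta,F_n,S)$, $n\in\N$, be parameter sets with $S>0$ on $[0,T]$.
Let $(U^n,V^n,R^n)$ solve RBSDE$(\eta,F_n,S)$, with $V^n\in\mathbb{H}^2$. Assume that:

\smallskip\noindent{\rm(M1)} $U^{n+1}\le U^n$ for all $n$;

\smallskip\noindent{\rm(M2)} for each $j\in\N$ there is $C_j>0$ such that
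$-C_j(1+|v|^2)\le F_n(t,u,v)\le C_j$ for all $n,t,v$ and $u\in[1/j,j]$;

\smallskip\noindent{\rm(M3)} $F_n(t,u_n,v_n)\to F(t,u,v)$ whenever
$(u_n,v_n)\to(u,v)\in(0,\infty)\times\R^d$.

\smallskip\noindent Then $U=\lim_nU^n$ is the first component of a solution $(U,V,R)$ of
RBSDE$(\eta,F,S)$, with $V$ predictable.
\end{thm}

\pf We have $0<S\le U\le U^n\le U^1$. The processes $S$ and $U^1$ are continuous, so
the stopping times
\[
\tau_j=\inf\{t:S_t\le1/j\text{ or }U^1_t\ge j\}\wedge T
\]
increase with $j$ and a.s.\ equal $T$ for $j$ large. Fix $j$ larger than the constants
$1/S_0$ and $U^1_0$, and write $\tau=\tau_j$, $C=C_j$ and $F^n_s=F_n(s,U^n_s,V^n_s)$.
On $[0,\tau]$ every $U^n$ takes its values in $[1/j,j]$, and therefore
\begin{equation}\label{Fbound}
-C(1+|V^n_s|^2)\le F^n_s\le C .
\end{equation}

\step{1} {\it The sequence $V^n$ is Cauchy on $[0,\tau]$.} Let $\mu=8C$ and
$\phi(x)=(e^{\mu x}-1-\mu x)/\mu$, so that $\phi'(x)=e^{\mu x}-1$ and
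$\phi''(x)=\mu e^{\mu x}$. For $n\le m$ set
\[
\delta^{n,m}=U^n-U^m\ge0,\qquad
I_{n,m}=E\int_0^\tau e^{\mu\delta^{n,m}_s}|V^n_s-V^m_s|^2ds<\infty .
\]
The measure $dR^n$ is carried by $\{U^n=S\}$, and on this set $\delta^{n,m}=0$ because
$S\le U^m\le U^n$. Hence $\phi'(\delta^{n,m})(dR^n-dR^m)\le0$. We apply It\^o's formula
to $\phi(\delta^{n,m})$ on $[0,\tau]$, where $\delta^{n,m}$ is bounded, and take
expectations:
\begin{equation}\label{ito}
4C\,I_{n,m}\le E\big[\phi(\delta^{n,m}_\tau)\big]
+E\int_0^\tau\phi'(\delta^{n,m}_s)(F^n_s-F^m_s)\,ds .
\end{equation}
Now take a third index $k\le n$. By \eqref{Fbound} and (M1), on $[0,\tau]$ we have
\[
F^n-F^m\le2C|V^k-V^m|^2+2C(1+|V^k|^2),\qquad
\phi'(\delta^{n,m})\le e^{\mu\delta^{k,m}},\qquad \delta^{n,m}\le U^n-U .
\]
Inserting these bounds in \eqref{ito} gives
\begin{equation}\label{half}
I_{n,m}\le\tfrac12I_{k,m}+\varepsilon_{k,n},\qquad k\le n\le m,
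\end{equation}
where
\[
\varepsilon_{k,n}=\frac1{4C}E\big[\phi(U^n_\tau-U_\tau)\big]
+\frac12E\int_0^\tau\phi'(U^n_s-U_s)\big(1+|V^k_s|^2\big)\,ds<\infty .
\]
For fixed $k$, dominated convergence shows that $\varepsilon_{k,n}\to0$ as $n\to\infty$.

Put $J_n=\sup_{m\ge n}I_{n,m}$ and $\ell=\limsup_nJ_n$. Taking $k=n$ in \eqref{half}
shows that $J_n\le2\varepsilon_{n,n}<\infty$. Taking the supremum over $m\ge n$ in
\eqref{half} and letting $n\to\infty$ shows that $\ell\le\frac12J_k$ for every $k$.
Thus $\ell<\infty$ and $\ell\le\frac12\ell$, so $\ell=0$.

It follows that $\one_{[0,\tau_j]}V^n$ converges in $\mathbb{H}^2$ for each large $j$.
The limits are consistent in $j$. They define a predictable process $V$ with
$\int_0^T|V_s|^2ds<\infty$ a.s.

\step{2} {\it Convergence of the integrals.} By step 1 and (M3), $F^n\to F(\cdot,U,V)$
in $dt\otimes dP$-measure on $[0,\tau]$. The sequence $|V^n|^2$ converges in $L^1$
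there, so $F^n$ is uniformly integrable by \eqref{Fbound}, and its convergence also
holds in $L^1$. Set
\[
X^n_t=\int_0^tF^n_s\,ds-\int_0^tV^n_s\,dB_s,\qquad
X_t=\int_0^tF(s,U_s,V_s)\,ds-\int_0^tV_s\,dB_s .
\]
Using Doob's inequality for the stochastic integrals, we get
$E[\sup_{t\le\tau_j}|X^n_t-X_t|]\to0$. Since $P(\tau_j=T)\to1$, we may pass to a
subsequence along which $(X^n-X)_*\to0$ a.s.

\step{3} {\it The limit is a solution.} The process $\overline S$ in \eqref{skor} is
the same for all $n$, so
\[
(U^n-U^m)_*\le2(X^n-X^m)_* .
\]
Hence, almost surely, $U^n\to U$ uniformly, and $R^n=U^n_0-U^n-X^n$ converges uniformly
to $R:=U_0-U-X$. Thus $U$ and $R$ are continuous and adapted, and $R$ is increasing with
$R_0=0$. Moreover $S_t\le U_t=\eta+X_T-X_t+R_T-R_t$. Finally, suppose that $U>S$ on some
time interval. Then $U^n\ge U>S$ on that interval, so every $R^n$ is constant there, and
so is $R$. This is the flat-off condition. \eop

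\begin{rem}
The classical argument bounds the martingale integrands uniformly, extracts a weak limit
$V$, and compares $V^n$ with $V$ by weak lower semicontinuity of norms whose weights vary
with the index; see {\rm\cite{Kob}} and {\rm\cite[Section 3 and Appendix A.1]{BY}}.
In \eqref{half} a fixed earlier term $V^k$ takes the place of the weak limit.
No bound on the processes $R^n$ is needed either.
\end{rem}

\section{Existence}

Theorem 4.1 of \cite{BY} consists of the three statements below in the case
$\lambda,\lambda'>6$, $\frac1\lambda+\frac1{\lambda'}<\frac16$. Our proof gives the wider
range at no cost. For existence under still weaker assumptions, see \cite{EH11}.

\begin{thm}\label{thm:exist}
Let $(\xi,f,L)$ be a parameter set such that $f$ satisfies {\rm(H1)} and is continuous
in $(y,z)$. Set $\zeta=\exp\{\gamma e^{\beta T}(\xi^+\vee L^+_*)\}$ and assume that
$E[\zeta^2]<\infty$.

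\smallskip\noindent{\rm(1)} RBSDE$(\xi,f,L)$ has a solution $(Y,Z,K)$ such that, almost surely,
\begin{equation}\label{apriori}
L_t\le Y_t\le c_0+\frac1\gamma\ln E[\zeta\,|\,\cF_t],\qquad t\in[0,T].
\end{equation}

\noindent{\rm(2)} If $E[e^{\lambda\gamma L^-_*}+\zeta^{\lambda'}]<\infty$ for some
$\lambda>0$ and $\lambda'\ge2$, this solution belongs to
$\mathbb{E}^{\lambda\gamma,\lambda'\gamma}\times\mathbb{H}^{2,2p}\times\mathbb{K}^p$
for every $p\in\big(0,\frac{\lambda\lambda'}{\lambda+\lambda'}\big)$.

\smallskip\noindent{\rm(3)} If $\xi^+\vee L_*\in\mathbb{L}^e$, it belongs to
$\mathbb{S}^p$ for every $p\ge1$, and for every $p>1$,
\begin{gather}
E\big[e^{p\gamma Y_*}\big]\le E\big[e^{p\gamma L^-_*}\big]+c_pE[\zeta^p]<\infty,\label{est1}\\
E\bigg[\Big(\int_0^T|Z_s|^2ds\Big)^p+K_T^p\bigg]\le c_pE\big[e^{3p\gamma Y_*}\big]<\infty .
\label{est2}
\end{gather}
\end{thm}

\pf {\bf 1)} {\it Change of variable.} Let $g_t=\gamma e^{\beta t}$ and
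$a_t=\alpha\int_0^tg_s\,ds$, and put $S_t=e^{g_tL_t+a_t}$ and $\eta=e^{g_T\xi+a_T}$.
For $u>0$ and $v\in\R^d$ define
\[
F(t,u,v)=u\Big(g_tf(t,y,z)-\alpha g_t-\beta g_ty-\tfrac12g_t^2|z|^2\Big),
\qquad\text{where } y=\frac{\ln u-a_t}{g_t},\quad z=\frac v{g_tu}.
\]
The values of $F$ for $u\le0$ play no role; we set them to $0$. Suppose that $(U,V,R)$
solves RBSDE$(\eta,F,S)$. Then $U\ge S>0$, and It\^o's formula shows that
\begin{equation}\label{back}
Y_t=\frac{\ln U_t-a_t}{g_t},\qquad Z_t=\frac{V_t}{g_tU_t},\qquad
K_t=\int_0^t\frac{dR_s}{g_sU_s}
\end{equation}
satisfy \eqref{RBSDE}. They also satisfy \eqref{flat}, because $\{Y=L\}=\{U=S\}$.

Since $g_t\ge\gamma$, (H1) gives
$F(t,u,v)\le u\beta g_t(|y|-y)=2\beta e^{a_t}e^{g_ty}(g_ty)^-$. We have
$e^xx^-\le\frac12$ for all real $x$. Together with the lower bound in (H1), this yields
\begin{equation}\label{Fgrowth}
-2u\big(\alpha g_t+\beta|\ln u-a_t|\big)-\frac{|v|^2}u\le F(t,u,v)\le\beta e^{a_T},
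\qquad u>0 .
\end{equation}

\step{2} {\it Approximation.} For $n\in\N$ and $(u,v)\in\R\times\R^d$ let
\[
F_n(t,u,v)=\sup_{u'>0,\ v'\in\R^d}\big\{F(t,u',v')-n|u-u'|-n|v-v'|\big\}.
\]
By continuity the supremum may be taken over rational points, so $F_n$ is a measurable
generator. It is $n$-Lipschitz, $F_{n+1}\le F_n\le\beta e^{a_T}$, and $F_n\ge F$ for
$u>0$. Thus \eqref{Fgrowth} implies (M2), and also that $F_n(\cdot,\cdot,0,0)$ is bounded.

To check (M3), let $(u_n,v_n)\to(u,v)$ with $u>0$, and let $(u_n',v_n')$ attain the
supremum defining $F_n(t,u_n,v_n)$ to within $1/n$. For $n$ large,
\[
F(t,u_n,v_n)\le F_n(t,u_n,v_n)\le F(t,u'_n,v'_n)-n|u_n-u'_n|-n|v_n-v'_n|+\tfrac1n .
\]
As $F$ is bounded above, this forces $(u'_n,v'_n)\to(u,v)$. The continuity of $F$ then
gives (M3).

We have $0<\overline S\le e^{a_T}\zeta$ and $E[\zeta^2]<\infty$. So Theorem
\ref{thm:lip} provides solutions $(U^n,V^n,R^n)$ of RBSDE$(\eta,F_n,S)$ with
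$V^n\in\mathbb{H}^2$, and they satisfy (M1). Theorem \ref{thm:mono} now gives a solution
$(U,V,R)$ of RBSDE$(\eta,F,S)$ with $U\le U^1$. Then \eqref{back} is a solution of
RBSDE$(\xi,f,L)$, with $Z$ predictable.

\step{3} {\it Estimates.} Let $M_t=E[\zeta|\cF_t]\ge1$. We take the conditional
expectation of the second equality in \eqref{skor}, written for $U^1$. Since
$F_1\le\beta e^{a_T}$, we get
\[
U_t\le U^1_t\le e^{a_T}M_t+\beta Te^{a_T}\le e^{a_T}(1+\beta T)M_t .
\]
By continuity this holds a.s.\ for all $t$ simultaneously. As $g_t\ge\gamma$ and
$a_t\ge0$, we have $e^{\gamma Y_t^+}\le U_t\vee1\le c_0M_t$, which proves \eqref{apriori}.
Doob's inequality and $Y\ge L$ now give
\[
E\big[e^{p\gamma Y^+_*}\big]\le c_pE[\zeta^p]\quad\text{for }p>1,
\qquad\text{and}\qquad Y^-_*\le L^-_* .
\]
These two bounds and Proposition \ref{prop:ZK} prove (2). They also prove \eqref{est1},
because $Y_*=Y^+_*\vee Y^-_*$. Proposition \ref{prop:ZK} with $\lambda=\lambda'=3p$
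gives \eqref{est2}, and (3) follows. \eop

\section{Comparison}\label{sec:comp}

For comparison and uniqueness we need two further hypotheses. Together they imply that
$f$ is continuous in $(y,z)$.

\medskip\noindent{\bf (H2)} There is $\kappa\ge0$ such that
$|f(t,y,z)-f(t,y',z)|\le\kappa|y-y'|$ for all $y,y',z$.

\smallskip\noindent{\bf (H3)} Either $f(t,y,\cdot)$ is convex for all $(t,y)$, or it is
concave for all $(t,y)$.

\medskip
The next theorem contains Theorems 5.1 and 5.2 of \cite{BY}, which assume in addition
that $K\in\mathbb{K}^p$ for some $p>1$. The process $D$ in the proof is the
$\theta$-difference of \cite{BH08} divided by $1-\theta$, for $\theta=n/(n+1)$.
Stopping when the solutions meet is a familiar device for reflected equations. Here it
removes both the term $dK$ and the need to distinguish cases according to the signs of
$Y$ and $\wh Y$.

\begin{thm}\label{thm:comp}
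Let $(Y,Z,K)$ and $(\wh Y,\wh Z,\wh K)$ solve RBSDE$(\xi,f,L)$ and
RBSDE$(\hat\xi,\hat f,\wh L)$ respectively. Assume that $\xi\le\hat\xi$, that
$L\le\wh L$, and that $E[e^{\lambda Y^+_*}+e^{\lambda\wh Y^-_*}]<\infty$ for all
$\lambda>1$. Assume also one of the following:

\smallskip\noindent{\rm(i)} $f$ satisfies {\rm(H1)--(H3)}, and
$f(t,\wh Y_t,\wh Z_t)\le\hat f(t,\wh Y_t,\wh Z_t)$, $dt\otimes dP$-a.e.;

\smallskip\noindent{\rm(ii)} $\hat f$ satisfies {\rm(H1)--(H3)}, and
$f(t,Y_t,Z_t)\le\hat f(t,Y_t,Z_t)$, $dt\otimes dP$-a.e.

\smallskip\noindent Then, almost surely, $Y_t\le\wh Y_t$ for all $t\in[0,T]$.
\end{thm}

\pf Let $h=f$ in case (i) and $h=\hat f$ in case (ii). We omit the time variable. In
both cases $f(Y,Z)\le h(Y,Z)$ and $\hat f(\wh Y,\wh Z)\ge h(\wh Y,\wh Z)$. Fix $t$ and set
\[
A=\{Y_t>\wh Y_t\},\qquad\sigma=\inf\{s\ge t:Y_s\le\wh Y_s\}\le T,\qquad
G=Y^+_*\vee\wh Y^-_*,\qquad m=|Y|\vee|\wh Y| .
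\]
On $A$ we have $Y>\wh Y\ge L$ on $[t,\sigma)$, and $Y_\sigma=\wh Y_\sigma$. Hence $K$ is
constant and $m\le G$ on $[t,\sigma]$. The pathwise statements below are made on $A$
and on this interval.

Given $n\in\N$, let $(k,l)=(n+1,n)$ if $h$ is convex in $z$, and $(k,l)=(n,n+1)$ if it
is concave. Put $D=kY-l\wh Y$ and $\Delta=kZ-l\wh Z$. Then $|D-n(Y-\wh Y)|\le m$, and
\[
dD=-H\,ds+l\,d\wh K+\Delta\,dB,\qquad\text{where}\quad
H=kf(Y,Z)-l\hat f(\wh Y,\wh Z)\le kh(Y,Z)-lh(\wh Y,\wh Z).
\]
In the convex case $Z=\frac n{n+1}\wh Z+\frac1{n+1}\Delta$, so
\[
H\le nh(Y,\wh Z)+h(Y,\Delta)-nh(\wh Y,\wh Z)\le n\kappa(Y-\wh Y)+h(Y,\Delta).
\]
In the concave case $\wh Z=\frac n{n+1}Z-\frac1{n+1}\Delta$, so
\[
H\le nh(Y,Z)-nh(\wh Y,Z)-h(\wh Y,-\Delta)\le n\kappa(Y-\wh Y)-h(\wh Y,-\Delta).
\]
In either case (H1) gives $H\le\kappa D+b+\frac\gamma2|\Delta|^2$ with
$b=\alpha+(\beta+\kappa)m$. By It\^o's formula, the process
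\[
\Gamma_s=\one_A\exp\Big\{\gamma e^{\kappa s}D_s+\gamma\int_t^se^{\kappa r}b_r\,dr\Big\},
\]
stopped at $\sigma$, is therefore a local submartingale on $[t,T]$. It is dominated by
the integrable variable $e^{c_{n,\kappa}(1+G)}$, so it is a submartingale. Since
$Y_\sigma=\wh Y_\sigma$ on $A$, we have $D_\sigma\le G$ there, and thus
\[
E\Big[\one_A\exp\big\{\gamma e^{\kappa t}\big(n(Y_t-\wh Y_t)-G\big)\big\}\Big]
\le E[\Gamma_t]\le E[\Gamma_\sigma]\le E\big[e^{c_\kappa(1+G)}\big]<\infty .
\]
The right-hand side does not depend on $n$. Letting $n\to\infty$, we obtain $P(A)=0$ by
monotone convergence. As $t$ is arbitrary and the paths are continuous, the theorem
follows. \eop

\begin{cor}
Let $(\xi,f,L)$ be a parameter set such that $f$ satisfies {\rm(H1)--(H3)} and
$\xi^+\vee L_*\in\mathbb{L}^e$. Then RBSDE$(\xi,f,L)$ has exactly one solution in
$\bigcap_{p\ge1}\mathbb{S}^p$, and this solution satisfies \eqref{apriori}.
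\end{cor}

\pf Theorem \ref{thm:exist} gives existence. By Theorem \ref{thm:comp}, two such
solutions have the same component $Y$. The martingale part of $Y$ determines $Z$, and
then \eqref{RBSDE} determines $K$. \eop

\end{document}
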